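# The derived category of the Peskine sixfold and the Debarre–Voisin K3 category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bernardara, Fatighenti and Manivel that the derived category of a smooth Peskine sixfold consists of three copies of the Debarre–Voisin K3 category and four exceptional bundles. We also prove their companion conjecture for the associated congruence of lines. Finally, for a general trivector of discriminant 24, we prove that the Debarre–Voisin category is the derived category of the associated twisted K3 surface.

## 1. Introduction

Let $V=\mathbf C^{10}$ and $\sigma\in\bigwedge^3V^*$. Consider the Debarre–Voisin hyperplane section [DV], the congruence of lines, and the Peskine variety:
$$Y=\{W\in \mathrm{Gr}(3,V):\sigma|_W=0\},\qquad T=\{U\in\mathrm{Gr}(2,V):\sigma(U,U,V)=0\},$$
$$P=\{x\in\mathbf P(V):\operatorname{rk}\sigma(x,-,-)\le 6\}.$$
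We also write $W$ and $U$ for the tautological bundles. The variety $Y$ is smooth exactly when

$(*)$ no three-dimensional subspace $U_3\subset V$ satisfies $\sigma(U_3,U_3,V)=0$.

Then $T$ is a smooth eightfold with $\omega_T=\mathcal O(-3)$. By [BS, Theorem 1.1], $P$ is a smooth sixfold exactly when $(*)$ holds and every $\sigma(x,-,-)$ has rank at least 6. In that case $\omega_P=\mathcal O(-3)$ and the kernels of these forms give a rank four bundle $K$ on $P$. The quotient $\mathcal Q=V/K$ satisfies $\mathcal Q^*\cong\mathcal Q(-1)$.

Write $D(X)$ for the bounded derived category of coherent sheaves. Fonarev [Fo, Theorem 4.1] proved that $D(\mathrm{Gr}(3,V))=\langle\mathcal B,\dots,\mathcal B(9)\rangle$, where
$$\mathcal B=\langle\Sigma^{(\lambda_1,\lambda_2,0)}W^*:\lambda_1\le4,\ \lambda_2\le2\rangle .$$
The *Debarre–Voisin category* is
$$\mathcal A_\sigma=\langle\mathcal B(1)|_Y,\dots,\mathcal B(9)|_Y\rangle^\perp\subset D(Y).$$
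Equivalently, it consists of the objects whose pushforward to $\mathrm{Gr}(3,V)$ lies in $\mathcal B$. Under $(*)$ it has Serre functor $[2]$ and the Hochschild homology of a K3 surface. In particular it has no nontrivial semiorthogonal decomposition [Ku1, Corollary 4.4 and §5], [MS, §3.3].

### Previous results

Bernardara, Fatighenti and Manivel [BFM] found three copies of the K3 Hodge structure of $Y$ in the cohomology of both $P$ and $T$. They constructed exceptional collections of lengths 4 and 9 on these varieties. They conjectured that $D(P)$ and $D(T)$ consist of three copies of $\mathcal A_\sigma$ and 4, respectively 9, exceptional objects (see their introduction and Conjecture 23).

The divisor $\mathcal D^{1,6,10}$ of discriminant 24 consists of the trivectors with $\sigma(V_1,V_6,V)=0$ for some flag $V_1\subset V_6$. Benedetti and Song [BS] attached a twisted K3 surface $(S,\beta)$ of degree six to a general such $\sigma$. For very general $\sigma$ in this divisor, Akazawa [Ak] proved that $\mathcal A_\sigma$ and $(S,\beta)$ have Hodge-isometric Mukai lattices. Ohmiya [Oh] proved the conjecture of Benedetti and Faenzi [BF] that $P$ is rational when $\beta=0$. He lists the conjecture of [BFM] and the comparison with $D(S,\beta)$ among the open questions in [Oh, §8].

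To our knowledge, no embedding of $\mathcal A_\sigma$ into $D(P)$ or $D(T)$ was known.

### New results

**Theorem A.** *If $P$ is a smooth sixfold, there is a semiorthogonal decomposition*
$$D(P)=\langle\mathcal O,\mathcal Q,\mathcal A_P,\ \mathcal O(1),\mathcal A_P(1),\ \mathcal O(2),\mathcal A_P(2)\rangle,\qquad \mathcal A_P\simeq\mathcal A_\sigma .$$

**Theorem B.** *If $Y$ is smooth, then with $\mathcal E=\langle\mathcal O,U^*,S^2U^*\rangle$ there is a semiorthogonal decomposition*
$$D(T)=\langle\mathcal A_T,\mathcal E(-1),\ \mathcal A_T(1),\mathcal E,\ \mathcal A_T(2),\mathcal E(1)\rangle,\qquad\mathcal A_T\simeq\mathcal A_\sigma .$$

All the bundles listed are exceptional. So the conjecture of [BFM] holds for every smooth member of both families.

**Theorem C.** *For $\sigma$ in a dense open subset of $\mathcal D^{1,6,10}$, there is an equivalence $\mathcal A_\sigma\simeq D(S,\beta)$.*

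This is the analogue of Kuznetsov's theorem on cubic fourfolds containing a plane [Ku2]. By [Oh, §6.3], every dense open subset of $\mathcal D^{1,6,10}$ contains points with $\beta=0$. Hence the Debarre–Voisin categories are deformations of derived categories of K3 surfaces.

**Corollary D.** *If $P$ is a smooth sixfold, then $\mathcal A_\sigma$ is an admissible subcategory of the derived category of a smooth Fano fourfold.*

*Proof.* Take a smooth codimension two linear section of $P$. Since $\operatorname{Hom}^\bullet(\mathcal A_P(i),\mathcal A_P)=0$ for $i=1,2$, the Koszul complex shows that restriction is fully faithful on $\mathcal A_P$. ∎

Thus every component in Theorem A occurs in dimension at most $\dim P-2$. The categorical obstruction to rationality proposed for cubic fourfolds therefore has no direct analogue for Peskine sixfolds. We do not decide whether $P$ is rational, and we do not treat singular $P$.

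The construction was suggested by the window methods of [ADS] and [RS], but the proofs do not use matrix factorizations.

**Conventions.** Functors are derived, and $\langle\cdots\rangle$ denotes the thick subcategory generated. An object is *built from* others if it is an iterated extension of their shifts. *Rotating* a decomposition $D(X)=\langle\mathcal X,\mathcal X'\rangle$ means replacing it by $\langle\mathcal X'\otimes\omega_X,\mathcal X\rangle$, or the reverse. We assume $(*)$ throughout.

## 2. Vanishing lemmas

Let $G=\mathrm{Gr}(2,V)$ and $Q=V/U$, and let $H$ be the Plücker class. The subvariety $\iota:T\to G$ is the zero locus of a section of $Q^*(1)$. The differential of this section at $U\in T$ fails to be surjective exactly when $\sigma(w,U,V)=0$ for some $w\notin U$. This is excluded by $(*)$.

For $p\ge q$ put $\Sigma^{p,q}=S^{p-q}U^*(q)$. By Bott's theorem, $\Sigma^{p,q}\otimes(\bigwedge^jQ)(-j)$ is acyclic on $G$ exactly when $p+1$ or $q$ lies in
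$$I_j=[j-9,\,j-1]\setminus\{2j-9\}.$$
In particular $I_0=[-8,-1]$.

**Lemma 2.1.**

(a) *The bundle $\Sigma^{p,q}$ is acyclic on $T$ if $-2\le p\le2$, $-4\le q\le-1$ and $(p,q)\ne(2,-3),(2,-4)$. For these pairs, and for $(0,0)$ and $(1,0)$, restriction from $G$ to $T$ is an isomorphism on cohomology.*

(b) *The nine bundles generating $\mathcal E,\mathcal E(1),\mathcal E(2)$ form an exceptional collection on $T$, and $Q|_T$ is exceptional.*

(c) *The bundles $Q^*\otimes S^tU$ for $t=2,3,4$, as well as $Q(-1)$, $Q\otimes U(-1)$ and $Q^*\otimes Q^*\otimes U$, are acyclic on $T$.*

*Proof.* (a) Use the Koszul resolution of $\mathcal O_T$, with terms $(\bigwedge^jQ)(-j)$ for $0\le j\le8$. If $q\le-1$, then $q\in I_j$ unless $j=(q+9)/2$ or $j\ge q+10$. In both cases the hypotheses give $p+2\le j\le p+10$ and $2j\ne p+10$, so $p+1\in I_j$. If $q=0$, then $q\in I_j$ for all $j\ge1$.

(b) The groups to compute are the cohomology of $\Sigma^{u-t,-v-t}$, with $u,v,t\in\{0,1,2\}$ and $u\le v$ when $t=0$. These are covered by (a). Since $\operatorname{Hom}^\bullet(U,\mathcal O)=V^*$, the bundle $Q$ is a mutation of the exceptional pair $(U,\mathcal O)$.

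(c) Use $0\to U\to V\to Q\to0$ and its dual. All the bundles but the last are then built from acyclic bundles in (a). The last is built from $\Sigma^{0,-1},\Sigma^{0,0},\Sigma^{1,-1},\Sigma^{1,0},\Sigma^{2,-1}$. So its cohomology can be computed on $G$, where it vanishes by Bott's theorem. ∎

Let $M=\mathrm{Fl}(2,3;V)$. It carries a $\mathbf P^7$-bundle $r:M\to G$ and a $\mathbf P^2$-bundle $\rho:M\to\mathrm{Gr}(3,V)$. Their relative hyperplane bundles are $L=\det W^*$ and $\mathcal O(H)$, respectively.

By the sequence $0\to L(-H)\to W^*\to U^*\to0$ and the branching rule, $\Sigma^{(\lambda_1,\lambda_2,0)}W^*$ has a filtration with factors $\Sigma^{p,q}\otimes L^{d}$, each occurring once, where
$$(p,q)=(\lambda_1-2x-y,\ \lambda_2-x-2y),\quad d=x+y,\qquad0\le x\le\lambda_1-\lambda_2,\quad 0\le y\le\lambda_2. \tag{1}$$
Let $\Omega$ be the set of pairs $(p,q)$ arising from the generators of $\mathcal B$. They satisfy
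$$-4\le q\le p\le4,\qquad q\le2,\qquad p-2q\le6 .$$
Moreover, $p=4$ implies $q\in[0,2]$, and $q=-4$ implies $p\in[-4,-2]$.

**Lemma 2.2.** *If $(p,q)\in\Omega$, $3\le k\le5$ and $k+2m\le10$, then $\operatorname{Hom}_G^\bullet(S^mU^*(k),\Sigma^{p,q})=0$.*

*Proof.* The summands of $S^mU(-k)\otimes\Sigma^{p,q}$ are $\Sigma^{p-k-u,\,q-k-v}$ with $u,v\ge0$, $u+v=m$ and $u\le p-q$. The second index is negative. If it is not in $I_0$, then $q\le k+v-9$, and
$$-9\le q-k\le p-k-u\le2q+6-k\le k+2v-12\le-2.$$
So the first index plus one lies in $I_0$. ∎

## 3. Three copies of $\mathcal A_\sigma$ in $D(T)$

Let $i:\mathcal Y=\rho^{-1}(Y)\to M$ be the inclusion; $\mathcal Y$ is a divisor in $|L|$. We also write $i$ for $Y\to\mathrm{Gr}(3,V)$. Pulling back to $r^{-1}(T)$ and pushing forward to $\mathcal Y$ defines a functor $J:D(T)\to D(\mathcal Y)$ with $i_*J=r^*\iota_*$.

Put $\mathcal M_d=r^*D(G)\otimes L^d$. By Orlov [Or2, Proposition 2.10], $J$ is fully faithful and
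$$D(\mathcal Y)=\langle JD(T),\,i^*\mathcal M_1,\dots,i^*\mathcal M_7\rangle .$$
Thus $F\in JD(T)$ exactly when $i_*F\in\mathcal M_0$. This correspondence is the "jump" of [BFM]. Let $J^*$ be the left adjoint of $J$, and define
$$\Phi=J^*\rho^*:D(Y)\to D(T).$$

For $X\in\langle\mathcal M_0,\dots,\mathcal M_4\rangle$, write $X_d\in\mathcal M_d$ for its components and $X_{\ge s}\to X\to X_{<s}$ for the truncation triangles.

**Lemma 3.1.** *Let $y\in D(Y)$, and suppose that $X=\rho^*i_*y$ lies in $\langle\mathcal M_0,\dots,\mathcal M_4\rangle$.*

(a) *The cone of $\rho^*y\to J\Phi y$ is built from $i^*(X_{\ge s}\otimes L^{1-s})$, for $1\le s\le4$.*

(b) *The object $r^*\iota_*\Phi y$ has a filtration with successive factors $X_d\otimes L^{-d}[2d]$, for $d=0,\dots,4$, where $X_0$ is the first subobject.*

*Proof.* Put $F_0=\rho^*y$. Inductively, let $Z_s=(i_*F_{s-1})_{\ge1}$ and let $F_s$ be the cone of the adjoint map $i^*Z_s\to F_{s-1}$. The cone of $Z_s\to i_*i^*Z_s$ is $Z_s\otimes L^{-1}[1]$. So the octahedral axiom gives a triangle
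$$(i_*F_{s-1})_0\to i_*F_s\to Z_s\otimes L^{-1}[2].$$
Hence $Z_s=X_{\ge s}\otimes L^{1-s}[2s-2]$, and $(i_*F_s)_0$ has the stated factors for $d\le s$. Since $Z_5=0$, we have $F_4\in JD(T)$. The cone of $F_0\to F_4$ lies in the other components of $D(\mathcal Y)$, so $F_4=J\Phi y$. ∎

In particular,
$$\iota_*\Phi\mathcal A_\sigma\subset\langle\Sigma^{p,q}:(p,q)\in\Omega\rangle. \tag{2}$$

Let $\mathcal B^+\supset\mathcal B$ be generated by the $\Sigma^\mu W^*$ with $4\ge\mu_1\ge\mu_2\ge\mu_3\ge0$ and $\mu\ne(4,4,0)$.

**Proposition 3.2.** *The functor $\Phi$ is fully faithful on $\mathcal A_\sigma$. If $a\in\mathcal A_\sigma$ and $i_*y\in\mathcal B^+$, then $\operatorname{Hom}^\bullet((\Phi a)(k),\Phi y)=0$ for $k=1,2$.*

*Proof.* Let $k\in\{0,1,2\}$, and assume $y\in\mathcal A_\sigma$ if $k=0$. By adjunction,
$$\operatorname{Hom}^\bullet((\Phi a)(k),\Phi y)=\operatorname{Hom}^\bullet(\rho^*a(kH),J\Phi y).$$
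The group $\operatorname{Hom}^\bullet(\rho^*a(kH),\rho^*y)$ is $\operatorname{Hom}^\bullet(a,y)$ for $k=0$ and is zero for $k=1,2$.

Put $X=\rho^*i_*a$ and $X'=\rho^*i_*y$. By Lemma 3.1(a) and the formula $i^!=i^*(-)\otimes L[-1]$, it suffices to prove
$$\operatorname{Hom}^\bullet(X(kH),X'_{\ge s}\otimes L^{-s})=0\qquad(1\le s\le4).$$
This vanishing holds with $X'$ in place of $X'_{\ge s}$. For $k=0$ that is Fonarev's theorem, and for $k=1,2$ it follows from $\rho_*\mathcal O(-kH)=0$. So it suffices to prove it with $X'_{<s}$ in place of $X'_{\ge s}$.

Consider components $X_d$ and $X'_{d'}$ with $d'<s$. We have $d'-s-d\in[-8,-1]$, so $r_*L^{d'-s-d}=0$ unless $d=s=4$ and $d'=0$. In that case $r_*L^{-8}=\mathcal O(-7)[-7]$.

By (1), $X_4\otimes L^{-4}$ is generated by the $S^mU^*(-4)$ with $m\le2$. Also $X'_0$ is generated by bundles $\Sigma^{\mu_1,\mu_2}$ with $0\le\mu_2\le k+2$. Finally,
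$$\operatorname{Hom}_G^\bullet(S^mU^*(k+3),\Sigma^{\mu_1,\mu_2})=0,$$
because every summand of the relevant tensor product has second index in $[-7,-1]$. ∎

**Corollary 3.3.** *The sequence $\Phi\mathcal A_\sigma,\ \mathcal E(3),\ (\Phi\mathcal A_\sigma)(1),\ \mathcal E(4),\ (\Phi\mathcal A_\sigma)(2),\ \mathcal E(5)$ is semiorthogonal.*

*Proof.* Lemma 2.2 and (2) give $\operatorname{Hom}^\bullet(\mathcal E(k),\Phi\mathcal A_\sigma)=0$ for $k=3,4,5$. For a bundle $F$ on $G$ we have
$$\operatorname{Hom}^\bullet(\Phi a,\iota^*F)=\operatorname{Hom}^\bullet(\iota_*\Phi a,F(-7)[8]).$$
So Lemma 2.2 and Serre duality on $G$ give $\operatorname{Hom}^\bullet(\Phi\mathcal A_\sigma,\mathcal E(k))=0$ for $k=0,1,2$. The remaining vanishings are Lemma 2.1(b) and Proposition 3.2. ∎

## 4. Proof of Theorem B

Set $\mathcal A_T=(\Phi\mathcal A_\sigma)(-4)$. It remains to prove fullness. We do this in the universal family, where it becomes a finite computation at $\sigma=0$.

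### 4.1. Reduction to the zero section

Let $\mathbb A=\bigwedge^3V^*$. The universal varieties $Y_{\mathbb A}\subset\mathrm{Gr}(3,V)\times\mathbb A$ and $T_{\mathbb A}\subset G\times\mathbb A$ are total spaces of vector bundles over the Grassmannians. So they are smooth of the expected dimensions.

Define $\mathcal A_{\mathbb A}\subset D(Y_{\mathbb A})$ by requiring the pushforward to lie in the thick subcategory generated by $\mathcal B\boxtimes\mathcal O_{\mathbb A}$. The proofs of §§2–3 apply unchanged, with all cohomology groups on Grassmannians tensored by $\mathbf C[\mathbb A]$. After twisting by $\mathcal O(-1)$ we obtain a semiorthogonal sequence generating
$$\mathcal D=\langle(\Phi\mathcal A_{\mathbb A})(-1),\mathcal E(2),\ \Phi\mathcal A_{\mathbb A},\mathcal E(3),\ (\Phi\mathcal A_{\mathbb A})(1),\mathcal E(4)\rangle\subset D(T_{\mathbb A}).$$
The functors embedding its components have left adjoints. Hence $D(T_{\mathbb A})=\langle\mathcal D,{}^\perp\mathcal D\rangle$. Let $z:G\to T_{\mathbb A}$ be the zero section.

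**Proposition 4.1.** *We have $z_*D(G)\subset\mathcal D$.*

This implies Theorem B. Let $R$ be the component of $\mathcal O(n)$ in ${}^\perp\mathcal D$. By the proposition $z^*R=0$, so the support of $R$ misses the zero section. This support is closed. It is also invariant under scaling, because $\mathcal D$ and $\mathcal O(n)$ are. Hence $R=0$ and $\mathcal O(n)\in\mathcal D$.

Derived restriction to the fibre over $\sigma$ takes $\mathcal A_{\mathbb A}$ into $\mathcal A_\sigma$ and commutes with $\Phi$, by Tor-independent base change. So the admissible subcategory of Corollary 3.3 contains every $\mathcal O_T(n)$. It therefore equals $D(T)$.

### 4.2. Proof of Proposition 4.1

Call a pair $(p,q)$ *good* if $z_*\Sigma^{p,q}\in\mathcal D$. By Kapranov's theorem [Ka], it suffices to show that all pairs with $-4\le q\le p\le4$ are good.

A *relation* is a list of pairs, with multiplicities, such that some object of $\mathcal D$ is built from the corresponding $z_*\Sigma^{p,q}$. If one pair occurs exactly once in a relation and all the others are good, then that pair is good. We use three kinds of relation.

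**The relations $A(\lambda;k)$, for $\Sigma^\lambda W^*$ a generator of $\mathcal B$ and $k=-1,0,1$.** The bundle $\Sigma^\lambda W^*$ on the zero section of $Y_{\mathbb A}$ is an object of $\mathcal A_{\mathbb A}$. By Lemma 3.1(b), the cohomology sheaf of its image in degree $-2d$ is the sum of the $z_*\Sigma^{p,q}$ in (1) with $x+y=d$. So the pairs in (1), shifted by $(k,k)$, form a relation.

**Hooks.** The exterior powers of the tautological sequences give two resolutions of $(\bigwedge^jQ)(n)$. Their terms are multiples of
$$\Sigma^{n,n-c}\quad(0\le c\le j),\qquad\text{respectively}\qquad\Sigma^{n+1+c,\,n+1}\quad(0\le c\le8-j). \tag{3}$$
In each, the term with $c$ maximal has multiplicity one. Let $\mathcal H_n$ be the ordered list
$$(n,n-8),\dots,(n,n-1),(n,n),(n+1,n+1),(n+2,n+1),\dots,(n+9,n+1).$$
Splicing the two resolutions gives the staircase complexes of [Fo]. They show that any ten consecutive members of $\mathcal H_n$ form a relation whose two ends occur once. Hence *if nine consecutive members of $\mathcal H_n$ are good, then all are.*

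**The relations $K(m,k)$, for $m=0,1,2$ and $k=2,3,4$.** Let $\mathcal O_0$ be the skyscraper sheaf at $0\in\mathbb A$. The object $\iota^*(S^mU^*(k)\boxtimes\mathcal O_0)$ lies in $\mathcal D$. By the Koszul complex, its cohomology sheaves are $z_*(S^mU^*\otimes(\bigwedge^jQ)(k-j))$ for $0\le j\le 8$.

Use the first resolution in (3) for $j\le3$ and the second for $j\ge4$. With $n=k-j$ and $0\le e\le\min(m,c)$, we obtain a relation consisting of
$$(n+m-e,\ n-c+e)\quad(0\le c\le j\le3),$$
$$(n+1+c+m-e,\ n+1+e)\quad(4\le j\le 8,\ 0\le c\le8-j).$$

**The elimination.** Put
$$\Lambda_\ell=\{(p,q):-\ell-1\le q\le p\le\ell+1,\ p-q\le\ell\},$$
so that $\Lambda_{-1}=\varnothing$. By (1), the members of $A(\ell,b;k)$ outside $\Lambda_{\ell-1}$ are:

- $(\ell-b,-b)$, if $k=0$;
- $(\ell-b+1,1-b)$ and $(\ell+1,b+1)$, if $k=1$;
- $(\ell-b-1,-b-1)$ and $(b-\ell-1,-\ell-1)$, if $k=-1$.

When two listed pairs coincide, that pair occurs only once.

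Using $k=0$ first and then $k=\pm1$, we find in turn that $\Lambda_0,\Lambda_1,\Lambda_2$ are good. For $\ell=3$ only $b\le2$ is available. The same argument shows that
$$\Lambda'=\Lambda_3\setminus\{(0,-3),(4,4),(-1,-4),(-2,-4)\}$$
is good.

Each row below lists all members of a relation outside $\Lambda'$. In all three tables, the new pair occurs exactly once in its relation.

| Relation | Already good | New |
|---|---|---|
| $A(4,0;0)$ | | $(4,0)$ |
| $A(4,0;1)$ | | $(5,1)$ |
| $A(4,1;0)$ | | $(3,-1)$ |
| $A(4,0;-1)$ | $(3,-1)$ | $(-5,-5)$ |
| $K(0,3)$ | $(4,0)$ | $(0,-3)$ |
| $K(0,4)$ | $(5,1)$ | $(4,4)$ |
| $K(0,2)$ | $(3,-1),(-5,-5)$ | $(-1,-4)$ |
| $A(3,2;-1)$ | $(0,-3)$ | $(-2,-4)$ |

So $\Lambda_3$ is good. The nine members from $(-1,-4)$ to $(4,0)$ make $\mathcal H_{-1}$ good. Those from $(0,-3)$ to $(5,1)$ make $\mathcal H_0$ good.

The next table lists the members outside $\Lambda_3\cup\mathcal H_{-1}\cup\mathcal H_0$.

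| Relation | Already good | New |
|---|---|---|
| $A(4,2;0)$ | | $(2,-2)$ |
| $A(4,1;1)$ | | $(5,2)$ |
| $A(4,1;-1)$ | $(2,-2)$ | $(-4,-5)$ |
| $A(4,2;1)$ | $(3,-1)$ | $(5,3)$ |
| $K(1,2)$ | $(3,-1),(2,-2),(-4,-5)$ | $(4,-1)$ |
| $K(1,3)$ | $(3,-1)$ | $(1,-3)$ |
| $K(1,4)$ | $(2,-2),(5,2)$ | $(5,4)$ |
| $A(4,2;-1)$ | $(1,-3)$ | $(-3,-5)$ |

The members from $(-2,-4)$ to $(4,-1)$ now make $\mathcal H_{-2}$ good. Those from $(1,-3)$ to $(5,2)$ make $\mathcal H_1$ good.

The last table lists the members outside $\Lambda_3$ and these four hooks.

| Relation | Already good | New |
|---|---|---|
| $K(2,2)$ | $(2,-2),(-3,-5)$ | $(3,-2)$ |
| $K(2,3)$ | $(2,-2),(5,3)$ | $(2,-3)$ |
| $K(2,4)$ | $(3,-2),(5,3)$ | $(6,4)$ |

Five more hooks follow, in this order:

- $\mathcal H_{-3}$, using the members from $(-3,-5)$ to $(3,-2)$;
- $\mathcal H_2$, using those from $(2,-3)$ to $(5,3)$;
- $\mathcal H_3$, using those from $(3,-2)$ to $(6,4)$;
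- $\mathcal H_{-4}$, using those from $(-4,-5)$ to $(3,-3)$;
- $\mathcal H_{-5}$, using those from $(-5,-5)$ to $(3,-4)$.

Every pair with $-4\le q\le p\le4$ lies in $\mathcal H_{q-1}$, so it is good. This proves Proposition 4.1 and Theorem B. ∎

## 5. Proof of Theorem A

Assume that $P$ is a smooth sixfold.

### 5.1. The blow-up

Let $\widetilde{\mathbf P}=\mathbf P_T(U)$, with projections $f$ to $T$ and $\pi$ to $\mathbf P(V)$. Let $h$ be the hyperplane class of $\mathbf P(V)$ and put $\xi=H-h$. Then $U$ is an extension of $\mathcal O(-\xi)$ by $\mathcal O(-h)$. Hence $\Sigma^{p,q}$ is filtered by the line bundles
$$\mathcal O(ah+b\xi),\qquad a+b=p+q,\quad q\le b\le p. \tag{4}$$
We have $f_*\mathcal O(-h)=0$ and
$$f_*\mathcal O(H-(t+2)h)=S^tU[-1]\qquad(t\ge0). \tag{5}$$

We recall why $\pi$ is the blow-up of $P$. The variety $\widetilde{\mathbf P}$ is the projectivized kernel of the skew form $\sigma(x,-,-)$ on $V/x$. Near $P$, this form is the sum of an invertible matrix and a $3\times3$ skew matrix whose entries generate the ideal of $P$. This gives the usual equations of the blow-up.

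The exceptional divisor is $E=\mathbf P_P(K/\mathcal O(-1))$, with maps $e:E\to\widetilde{\mathbf P}$ and $g:E\to P$. The vector of maximal Pfaffians is a map $\mathcal O(-3h)\to\mathcal O(-\xi)$ with divisor $E$. Thus
$$E=3h-\xi=4h-H.$$
We have $\pi_*\mathcal O(kE)=\mathcal O$ for $k=0,1,2$. For $k=0,1,2,3$, the object $g_*\mathcal O_E(kE)$ is $\mathcal O_P$, $0$, $0$, $\mathcal O_P(7)[-2]$, respectively.

By Orlov's blow-up formula [Or1], the functor $F\mapsto\widehat F=e_*g^*F\otimes\mathcal O(E)$ is fully faithful on $D(P)$. Its image consists of the objects $N$ with $\pi_*N=\pi_*(N(E))=0$.

### 5.2. The functor to $D(P)$

Note that $U=U^*(-1)$. Define a category $\mathcal C$, and a mutation $\mathcal A'\simeq\mathcal A_\sigma$ of $\mathcal A_T$, by
$$\mathcal C=\langle\mathcal A_T,\mathcal O(-1),U\rangle=\langle\mathcal O(-1),U,\mathcal A'\rangle .$$
The following bundles have no morphisms to $\mathcal A'$ in any degree:
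$$\mathcal O(k),\quad U^*(k),\quad S^2U^*(k-1)\quad(k=0,1,2),\qquad\text{and}\qquad S^3U^*(-1). \tag{6}$$
For all but the last, this follows from Theorem B and Serre duality. The last has no morphisms to $\mathcal A_T$ by Lemma 2.2 with $k=m=3$, and none to $\mathcal O(-1)$ or $U$ by Lemma 2.1(a).

For $c\in\mathcal C$ put $c^\circ=\pi_*f^*c$.

**Lemma 5.1.** *For $c\in\mathcal C$, the natural map $c^\circ\to\pi_*(f^*c(E))$ is an isomorphism. If $c\in\mathcal A_T$, then $c^\circ\in\langle\mathcal O(-4),\mathcal O(-3),\mathcal O(-2)\rangle$. If $c\in\mathcal A'$, then $c^\circ\in\langle\mathcal O(-2),\mathcal O(-1)\rangle$.*

*Proof.* Let $c\in\mathcal A_T$. Both pushforwards can be computed from $\iota_*c$ on the $\mathbf P^8$-bundle $\mathrm{Fl}(1,2;V)\to\mathbf P(V)$, which has relative hyperplane class $\xi$. By (2) and (4), only bundles $\mathcal O(ah+b\xi)$ with $-8\le b\le0$ occur.

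Only $b=0$ contributes to $c^\circ$. It gives $\mathcal O(a)$ with $a\in[-4,-2]$. After twisting by $3h-\xi$, only $b=-8$ contributes. It gives $\mathcal O(a+4)[-8]$ with $a\in[-8,-6]$.

So the cone of the natural map lies in $\langle\mathcal O(-4),\mathcal O(-3),\mathcal O(-2)\rangle$, and it is supported on $P$. These three bundles remain an exceptional collection on a plane disjoint from $P$. Hence the cone is zero.

The natural map is also an isomorphism for $f^*\mathcal O(-1)=\mathcal O(E-4h)$. The same holds for $f^*U$, which is built from $\mathcal O(-h)$ and $\mathcal O(E-3h)$. This proves the first two claims, and shows that $c^\circ\in\langle\mathcal O(-4),\dots,\mathcal O(-1)\rangle$ for all $c\in\mathcal C$.

For $c\in\mathcal A'$ and $t=0,1$, the first claim together with (5) and (6) gives
$$H^\bullet(c^\circ(-6-t))=\operatorname{Hom}^\bullet(S^tU^*(2),c)[-1]=0.$$
This removes first the component $\mathcal O(-4)$ and then the component $\mathcal O(-3)$. ∎

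By the lemma, there is an exact functor $\Psi:\mathcal C\to D(P)$ with triangles
$$\pi^*c^\circ\to f^*c\to\widehat{\Psi c}. \tag{7}$$
It satisfies $\Psi(\mathcal O(-1))=\mathcal O_P(-4)$ and $\Psi(U)=\mathcal O_P(-3)$. Put $\mathcal P=\Psi\mathcal A'$.

**Proposition 5.2.** *The functor $\Psi$ is fully faithful on $\mathcal A'$, the bundle $\mathcal Q$ is exceptional, and the sequence*
$$\mathcal O(-3),\ \mathcal P,\ \mathcal O(-2),\ \mathcal Q(-2),\ \mathcal P(1),\ \mathcal O(-1),\ \mathcal P(2) \tag{8}$$
*is semiorthogonal.*

*Proof.* **The three categories.** Let $a,b\in\mathcal A'$ and $k\in\{0,1,2\}$. Since $\pi_*\widehat{\Psi b}=0$, we have
$$\operatorname{Hom}^\bullet((\Psi a)(k),\Psi b)=\operatorname{Hom}^\bullet(f^*a(kh),\widehat{\Psi b}).$$
For $m=1,2$, the group $\operatorname{Hom}^\bullet(f^*a(kh),\mathcal O(-mh))$ vanishes. This is clear if $k+m=1$. Otherwise put $t=k+m-2$. By (5), the group is dual, up to shift, to $\operatorname{Hom}^\bullet(S^tU^*(2-t),a)$, which vanishes by (6).

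By (7) and Lemma 5.1 we may therefore replace $\widehat{\Psi b}$ by $f^*b$. For $k=0$ the result is $\operatorname{Hom}^\bullet(a,b)$. For $k=1$ it is zero. For $k=2$ it is $\operatorname{Hom}^\bullet(a(1),b)[-1]=0$.

**The bundle $\mathcal Q$.** On $\widetilde{\mathbf P}$, the form $\sigma(x,-,-)$ defines a skew map $Q\to Q^*(h)$. Its Pfaffian has divisor $E$, and its corank along $E$ is two. Its Pfaffian adjugate therefore gives an exact sequence
$$0\to Q^*(h-E)\to Q\to e_*g^*\mathcal Q\to0. \tag{9}$$
By (5) and Lemma 2.1(c), it follows that $H^\bullet(P,\mathcal Q(-k))=0$ for $k=1,2,3$.

Let $(\mathcal V,\mathcal V')$ be either $(\mathcal O_P,\mathcal O)$ or $(\mathcal Q,Q)$. Then for every $F\in D(P)$,
$$\operatorname{Hom}^\bullet(\mathcal V(k),F)=H^\bullet\big(\widehat F\otimes\mathcal V'^*(H-(k+4)h)\big). \tag{10}$$
Indeed, $\widehat{\mathcal O}_P$ is the cone of $\mathcal O\to\mathcal O(E)$, and $\widehat{\mathcal Q}$ is the cone of $Q^*(h)\to Q(E)$. The first terms contribute nothing, because $\pi_*\widehat F=\pi_*(\widehat F(E))=0$ and $Q$ is built from $\mathcal O$, $\mathcal O(-h)$ and $\mathcal O(E-3h)$.

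Take $\mathcal V=F=\mathcal Q$ and $k=0$. By (9), the right side of (10) is the cone of
$$H^\bullet(T,Q^*\otimes Q^*\otimes U)[-1]\to H^\bullet(T,Q\otimes Q^*).$$
This cone is $\mathbf C$ by Lemma 2.1. So $\mathcal Q$ is exceptional.

**The mixed terms.** We claim that $\operatorname{Hom}^\bullet(\mathcal V(k),\mathcal P)=0$ for $k=-2,-1,0$. By (5), (7) and (10), the group $\operatorname{Hom}^\bullet(\mathcal V(k),\Psi c)$ vanishes whenever both of the following hold:

1. $\operatorname{Hom}^\bullet(\mathcal V'\otimes S^{k+2}U^*,c)=0$;
2. $\mathcal V'^*\otimes S^{k+m+2}U$ is acyclic on $T$ for each $\mathcal O(-m)$ occurring in $c^\circ$.

Let $c\in\mathcal A'$, so that $m\in\{1,2\}$. For $\mathcal V=\mathcal O_P$, both conditions follow from (6) and Lemma 2.1(a). For $\mathcal V=\mathcal Q$ and $k=-1,0$, they follow from (6) and Lemma 2.1(c), since
$$Q\otimes U^*\in\langle U^*,\mathcal O,S^2U^*(-1)\rangle,\qquad Q\otimes S^2U^*\in\langle S^2U^*,U^*,S^3U^*(-1)\rangle .$$

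For $\mathcal V=\mathcal Q$ and $k=-2$, both conditions hold for $c\in\mathcal A_T$, since $Q\in\langle U,\mathcal O\rangle$ and $m\in\{2,3,4\}$. Also $\mathcal Q(-2)$ has no morphisms to $\mathcal O_P(-4)$ or $\mathcal O_P(-3)$, because $\mathcal Q^*=\mathcal Q(-1)$. So it has none to $\Psi\mathcal C$. This proves the claim.

The remaining vanishings in (8) follow from Serre duality and Kodaira vanishing. ∎

### 5.3. Fullness

Put $\Theta=g_*e^*f^*:D(T)\to D(P)$ and $\mathcal P^+=\langle\mathcal O(-4),\mathcal O(-3),\mathcal P\rangle$. Then $\Psi\mathcal C\subset\mathcal P^+$.

The object $e^*\widehat F$ is an extension of $g^*F(E)$ by $g^*F[1]$. So for $c\in\mathcal C$, the triangle (7) gives
$$\Theta(c)\in\langle c^\circ|_P,\Psi c\rangle,\qquad\Theta(c(-1))=0,\qquad\Theta(c(-2))=(\Psi c)(-1)[-2]. \tag{11}$$
We also have
$$\Theta(S^2U^*(-2))=\mathcal O(-2),\quad\Theta(S^2U^*(-3))=\mathcal O(-3)[-2],\quad\Theta(S^2U^*(-4))=K(-4)[-2]. \tag{12}$$
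The first two formulas follow from (4). For the third, the subbundle $\mathcal O(-4h-2\xi)$ of $S^2U^*(-4)$ is killed by $g_*e^*$. The quotient is $U(3E-11h)$, which restricts on $E$ to $U\otimes\omega_g(-4h)$. Now use relative duality and $g_*U^*=K^*$.

Let $\mathcal A^\flat$ be the left mutation of $\mathcal A_T$ through $S^2U=S^2U^*(-2)$. We claim that
$$\Theta(\mathcal A^\flat)\subset\mathcal P^+. \tag{13}$$
Take $a\in\mathcal A_T$ and put $\Gamma=\operatorname{Hom}^\bullet(S^2U,a)=\operatorname{Hom}^\bullet(\mathcal O(-2),a^\circ)$. The inclusion $\mathcal O(-2h)\to S^2U$ becomes an isomorphism under $g_*e^*$. So $\Theta$ of the mutation of $a$ is obtained by applying $g_*e^*$ to the cone of the evaluation map $\Gamma\otimes\mathcal O(-2h)\to f^*a$.

By (7), this cone is built from $\widehat{\Psi a}$ and the pullback of the left mutation of $a^\circ$ through $\mathcal O(-2)$. That mutation lies in $\langle\mathcal O(-4),\mathcal O(-3)\rangle$ by Lemma 5.1. This proves (13).

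Now let $F\in D(P)$ be right orthogonal to all terms of (8). Put $\widetilde F=e_*g^!F$ and $M_j=f_*(\widetilde F(-jh))$. Then
$$\operatorname{Hom}^\bullet(c,M_j)=\operatorname{Hom}^\bullet(\Theta(c)(j),F).$$

By (11) and (12), $M_1$ is right orthogonal to
$$U^*(-3),\ \mathcal A'(-2),\ S^2U^*(-3),\ \mathcal C(-1),\ S^2U^*(-2),\ \mathcal A_T,\ \mathcal O(-1).$$
By (11)–(13) and the inclusion $K\in\langle\mathcal O,\mathcal Q\rangle$, the object $M_2$ is right orthogonal to
$$S^2U^*(-4),\ \mathcal C(-2),\ S^2U^*(-3),\ \mathcal C(-1),\ \mathcal A^\flat .$$
Twisting and rotating the decomposition of Theorem B, we conclude that
$$M_1\in\langle U^*(-4),S^2U^*(-4),\mathcal O(-3)\rangle,\qquad M_2\in\langle S^2U^*(-5),\mathcal O(-4),U^*(-4)\rangle .$$

The $\mathbf P^1$-bundle $f$ gives a triangle $f^*M_2(\xi)\to f^*M_1\to\widetilde F(-h)$. Since $\omega_g(2\xi)$ has degree $-1$ on the fibres of $g$, we have $\pi_*(\widetilde F(2\xi))=0$. Hence
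$$\pi_*(f^*M_1(2\xi))\cong\pi_*(f^*M_2(3\xi)).$$
By (4), the six exceptional bundles contribute the following line bundles $\mathcal O(n)$ on $\mathbf P^9$ to the two sides, each once.

| In $M_1$ | $n$ | In $M_2$ | $n$ |
|---|---|---|---|
| $U^*(-4)$ | $-9,-7$ | $S^2U^*(-5)$ | $-9,-7,-5$ |
| $S^2U^*(-4)$ | $-8,-6,-4$ | $\mathcal O(-4)$ | $-7$ |
| $\mathcal O(-3)$ | $-6$ | $U^*(-4)$ | $-6,-4$ |

Compare the components of the two sides in $D(\mathbf P^9)=\langle\mathcal O(-9),\dots,\mathcal O\rangle$, in the order $n=-8,-5,-9,-4,-7,-6$. Each comparison forces one more of the six graded multiplicity spaces to vanish. Thus $M_1=M_2=0$, so $\widetilde F=0$ and $F=0$.

Hence (8) is full. Rotate its first two terms to the end and twist by $\mathcal O(2)$. This gives Theorem A, with $\mathcal A_P=\mathcal P(3)$. ∎

## 6. Proof of Theorem C

We use the following facts from [BS, Table 1 and §5], most of which are also recalled in [Oh, §6.1]. They hold for general $\sigma\in\mathcal D^{1,6,10}$.

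- Condition $(*)$ holds.
- No flag $V_4\subset V_7$ satisfies $\sigma(V_4,V_7,V_7)=0$. The existence of such a flag defines a different irreducible divisor, $\mathcal D^{4,7,7}$.
- The K3 surface $S$ is a smooth cubic section of the Lagrangian Grassmannian $\mathrm{LGr}(2,V/V_6)\subset\mathbf P^4$. We write $U_8(s)\supset V_6$ for the subspace corresponding to $s\in S$.
- Let $\Delta=\{U_6\supset V_1:\sigma|_{U_6}=0\}$. The map $U_6\mapsto U_6+V_6$ is a smooth conic bundle $\Delta\to S$, whose fibres $\Delta_s$ are conics in the Plücker embedding. Its Brauer class is $\beta$.

We construct a sheaf on $T$ for each $s\in S$. We then show that the projections of these sheaves to $\mathcal A_T$ have the same Ext groups as the points of $S$.

### 6.1. The sheaves

For $U_6\in\Delta$ put $Z(U_6)=T\cap\mathrm{Gr}(2,U_6)$. It is cut out in $\mathrm{Gr}(2,U_6)$ by the two-forms $\sigma(v,-,-)$ with $v\in V/U_6$. We will use its Koszul resolution, and the fact that $\Sigma^{p,q}$ is acyclic on $\mathrm{Gr}(2,6)$ when $p+1$ or $q$ lies in $[-4,-1]$.

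**Lemma 6.1.** *The scheme $Z(U_6)$ is an integral complete intersection of dimension four. For any four-dimensional subspace of $U_6$, a general $U\in Z(U_6)$ is complementary to it.*

*Proof.* For $v\ne0$, the form $\sigma(v,-,-)$ on $U_6$ has rank at least four. Otherwise its kernel would contain a $V_4$ with $\sigma(V_4,V_7,V_7)=0$, where $V_7=U_6+\mathbf Cv$.

These forms do not all have rank four [MM]. If they did, their kernels would form a rank two bundle $N$ on $\mathbf P^3$ with an exact sequence
$$0\to N\to\mathcal O^6\to\mathcal O(1)^6\to N^*(1)\to0.$$
This forces $c_1(N)=-2$ and $6c_2(N)=10$, which is impossible.

The Jacobian of the four equations drops rank at $U$ only if $U$ is the kernel of one of the forms. This happens in dimension at most two. So $Z(U_6)$ is a normal complete intersection.

The Koszul complex shows that $Z(U_6)$ is connected. It also shows that the only two-forms vanishing on it are the $\sigma(v,-,-)$. None of these has rank two, which gives the last claim. ∎

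Fix $s\in S$. Let $\mathcal U$ be the tautological rank six bundle on $\Delta_s\cong\mathbf P^1$, and put $\mathcal R=V/\mathcal U$. The bundle $\mathcal R$ is globally generated of degree two.

Suppose $\mathcal R\cong\mathcal O^3\oplus\mathcal O(2)$. Then all $U_6\in\Delta_s$ are hyperplanes in one $V_7$. Their equations span a three-dimensional space of linear forms, each of which divides $\sigma|_{V_7}$. The common kernel $V_4$ then satisfies $\sigma(V_4,V_7,V_7)=0$, which is excluded. Therefore
$$\mathcal R\cong\mathcal O^2\oplus\mathcal O(1)^2,\qquad V_6/(V_6\cap\mathcal U)\cong U_8(s)/\mathcal U\cong\mathcal O(1)^2. \tag{14}$$

Let $\mathcal Z_s\subset\Delta_s\times T$ be the flat family of the $Z(U_6)$. It is an integral Cohen–Macaulay fivefold. Define
$$\mathcal G_s=\mathrm{pr}_{T*}\big(\mathcal O_{\mathcal Z_s}\otimes\mathcal O_{\Delta_s}(-1)\big).$$
This is a sheaf, because $R^1\mathrm{pr}_{T*}$ is right exact and kills $\mathcal O_{\Delta_s}(-1)\boxtimes\mathcal O_T$.

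By (14), a nonempty fibre of $\mathcal Z_s\to T$ is a reduced point or all of $\Delta_s$. By Lemma 6.1, the planes in $Z(U_6)$ span $U_6$, so the varieties $Z(U_6)$ are distinct. Hence $\mathcal Z_s$ maps birationally onto its image, and $\mathcal G_s$ is torsion-free of rank one on an integral fivefold.

By Lemma 6.1 again, a general point $U$ of this fivefold satisfies $U+V_6=U_8(s)$. So the fivefold determines $s$. It follows that
$$\operatorname{Hom}(\mathcal G_s,\mathcal G_s)=\mathbf C,\qquad\operatorname{Hom}(\mathcal G_s,\mathcal G_t)=0\quad(s\ne t). \tag{15}$$

**Lemma 6.2.** *The sheaf $\mathcal G_s$ lies in $\mathcal C=\langle\mathcal A_T,\mathcal O(-1),U\rangle$.*

*Proof.* By Theorem B, we must show that $\mathcal G_s$ is right orthogonal to $S^2U^*(-1)$, $\mathcal E$, $\mathcal E(1)$, $\mathcal A_T(1)$ and $\mathcal A_T(2)$.

The Koszul complex gives $H^\bullet(\mathcal O_{Z(U_6)})=\mathbf C$. So $H^\bullet(\mathcal G_s)=H^\bullet(\mathbf P^1,\mathcal O(-1))=0$. The duals of the other six bundles are the $\Sigma^{p,q}$ with
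$$(p,q)=(1,-1),\ (0,-1),\ (0,-2),\ (-1,-1),\ (-1,-2),\ (-1,-3).$$
The same complex shows that these are acyclic on each $Z(U_6)$.

For the two categories we use Proposition 3.2. Let $\mathbf y$ be the line bundle $L^4$ on $\mathrm{Gr}(3,\mathcal U)\subset\Delta_s\times Y$. We compute $\Phi\mathbf y$ relative to $\Delta_s$.

The support of $\rho^*\mathbf y$ is the zero locus of a regular section of $\mathcal R\otimes L(-H)$ on $r^{-1}\mathrm{Gr}(2,\mathcal U)$. Apply Lemma 3.1(b) to its Koszul resolution. This shows that $\iota_*\Phi\mathbf y$ has the same cohomology sheaves as a complex
$$C^0\to\dots\to C^4,\qquad C^j=\textstyle\bigwedge^j\mathcal R^*\otimes\mathcal O(jH),$$
of vector bundles on $\mathrm{Gr}(2,\mathcal U)$, placed in degrees $-8,\dots,-4$.

These cohomology sheaves are $\mathcal O_{\mathcal Z_s}$-modules, and $\mathcal Z_s$ has codimension four in $\mathrm{Gr}(2,\mathcal U)$. By the Peskine–Szpiro acyclicity lemma, only the last one can be nonzero. It is a quotient of $C^4|_{\mathcal Z_s}$. By the Koszul resolution of $\mathcal Z_s$, it has the same Hilbert polynomial as $C^4|_{\mathcal Z_s}$. Hence
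$$\Phi\mathbf y\cong\mathcal O_{\mathcal Z_s}(4H)\otimes\det\mathcal R^*[4].$$

Put $y_s=\mathrm{pr}_{Y*}(\mathbf y\otimes\mathcal O_{\Delta_s}(1))$. Then $\Phi y_s=\mathcal G_s(4)[4]$.

On $\Delta_s\times\mathrm{Gr}(3,V)$, the sheaf $\mathbf y$ is resolved by $\bigwedge^\bullet(W\otimes\mathcal R^*)\otimes L^4$. By the Cauchy formula, this involves only bundles $\Sigma^\mu W^*$ with $4\ge\mu_1\ge\mu_2\ge\mu_3\ge0$. The coefficient of $\mu=(4,4,0)$ is $\det\mathcal R^*=\mathcal O_{\Delta_s}(-2)$, which becomes acyclic after the twist by $\mathcal O_{\Delta_s}(1)$. Thus $i_*y_s\in\mathcal B^+$, and Proposition 3.2 applies. ∎

### 6.2. An Euler characteristic

**Lemma 6.3.** *We have $\chi(\mathcal G_s,\mathcal G_t)=-4$ for all $s,t\in S$.*

*Proof.* The supports have codimension three in the eightfold $T$. So by Riemann–Roch, $\chi(\mathcal G_s(k),\mathcal G_t)$ is a polynomial in $k$ of degree at most two. Its $k^2$-coefficient is $-\frac12[\mathcal Z_s]\cdot[\mathcal Z_t]\cdot H^2$. It vanishes at $k=1,2$ by Lemma 6.2 and Theorem B. It therefore suffices to show that $[\mathcal Z_s]\cdot[\mathcal Z_t]\cdot H^2=4$ for one pair $s,t$.

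By $(*)$ and the equation $\sigma(V_1,V_6,V)=0$, we have
$$\sigma(a,b,V)\ne0\quad\text{whenever }a,b\in V_6\text{ are independent modulo }V_1. \tag{16}$$
So $T\cap\mathrm{Gr}(2,V_6)$ equals $\Pi=\{V_1\subset U\subset V_6\}\cong\mathbf P^4$. This also holds as schemes. Indeed, write $V_1=\mathbf Cv_1$. A tangent vector $\varphi:U\to V_6/U$ to the intersection at $U=\langle v_1,a\rangle$ satisfies $\sigma(\varphi v_1,a,V)=0$, so $\varphi v_1=0$ by (16).

Since $S$ spans $\mathbf P^4$, general $s,t$ satisfy $U_8(s)\cap U_8(t)=V_6$. For such $s,t$, the scheme $I=\mathcal Z_s\times_T\mathcal Z_t$ lies in $\Delta_s\times\Delta_t\times\Pi$. By (14), it is the zero scheme there of a section of
$$\mathcal O(1,0,1)^2\oplus\mathcal O(0,1,1)^2.$$
Suppose that $\dim I=2$. Then $I\cdot H^2=4$. Also $[I]$ represents the intersection product, because $\mathcal Z_s$ and $\mathcal Z_t$ are Cohen–Macaulay. So it remains to bound $\dim I$.

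The fibre of $I$ over $(U_6,U_6')$ is $\mathbf P(R/V_1)$, where $R=U_6\cap U_6'\subset V_6$. We have $\dim R\le4$ and $\sigma(R,R,U_6+U_6')=0$. If $\dim R=4$, the map
$$\textstyle\bigwedge^2(R/V_1)\to(V/(U_6+U_6'))^*$$
goes from dimension three to dimension two. Its kernel then contains a nonzero decomposable element, contradicting (16). So all fibres have dimension at most one.

Finally, we show that the general fibre is a point when $s,t$ are general. Otherwise, any two of the planes $\mathbf P((U_6\cap V_6)/V_1)\subset\Pi$, for $U_6\in\Delta$, would meet in at least a line. Such planes either all lie in one $\mathbf P^3$ or all contain one line.

The first case contradicts (14), since $\mathcal O(1)^2$ has no trivial quotient. In the second case all the $U_6$ contain a fixed $U_3$. By (14) they span each $U_8(s)$, and hence span $V$. So $\sigma(U_3,U_3,V)=0$, contradicting $(*)$. Thus $\dim I=2$. ∎

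### 6.3. The equivalence

By Lemma 6.2 there are triangles
$$N_s\to\mathcal G_s\to E_s,\qquad N_s\in\langle\mathcal O(-1),U\rangle,\quad E_s\in\mathcal A_T .$$
We have $\operatorname{Ext}^\bullet(E_s,E_t)=\operatorname{Ext}^\bullet(\mathcal G_s,E_t)$.

The object $E_t$ is obtained from a sheaf by two left mutations through vector bundles. So $N_t$ is an iterated extension of vector bundles placed in degrees at least $-1$. Since $\mathcal G_s$ is supported in codimension three, $\operatorname{Ext}^n(\mathcal G_s,N_t)=0$ for $n\le1$. Hence
$$\operatorname{Ext}^n(E_s,E_t)=\operatorname{Ext}^n(\mathcal G_s,\mathcal G_t)\qquad(n\le0). \tag{17}$$

Next we compute $\chi(E_s,E_t)$. For a bundle $F$ on $T$, the number $\chi(\mathcal G_s\otimes F)$ is the degree of the pushforward of $F$ from $\mathcal Z_s$ to $\Delta_s$. The first two columns below follow from the Koszul complex. The last two follow from duality, using $\omega_{\mathcal Z_s/\Delta_s}=\mathcal O(-2H)\otimes\mathcal O_{\Delta_s}(2)$.

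| $F$ | $U^*$ | $\mathcal O(1)$ | $\mathcal O(-2)$ | $U(-2)$ |
|---|---|---|---|---|
| pushforward | $\mathcal U^*$ | $\bigwedge^2\mathcal U^*/\mathcal R$ | $\mathcal O_{\Delta_s}(-2)[-4]$ | $\mathcal U\otimes\mathcal O_{\Delta_s}(-2)[-4]$ |
| $\chi(\mathcal G_s\otimes F)$ | $2$ | $8$ | $-2$ | $-14$ |

Since $\chi(\mathcal O(-1),U)=10$, the first two columns give
$$[E_t]=[\mathcal G_t]-2[U]+12[\mathcal O(-1)].$$
By Serre duality, the last two give $\chi(\mathcal G_s,\mathcal O(-1))=-2$ and $\chi(\mathcal G_s,U)=-14$. With Lemma 6.3 we obtain
$$\chi(E_s,E_t)=-4+28-24=0. \tag{18}$$

The Serre functor of $\mathcal A_T$ is $[2]$. So (15) and (17) show that $\operatorname{Hom}(E_s,E_s)=\mathbf C$ and that $\operatorname{Ext}^n(E_s,E_t)=0$ for $n\notin[0,2]$. For $s\ne t$, only $\operatorname{Ext}^1$ could be nonzero, and it vanishes by (18).

The bundles $\mathcal O_{\Delta_s}(-1)$ form a $\beta$-twisted line bundle on $\Delta$. So the $\mathcal G_s$ are the fibres of a $\beta$-twisted kernel on $S\times T$; the sign of $\beta$ does not matter, since $2\beta=0$. Compose the resulting functor with the projection to $\mathcal A_T$, which is a Fourier–Mukai functor by [Ku3, Theorem 7.1]. We obtain a Fourier–Mukai functor
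$$D(S,\beta)\to\mathcal A_T\subset D(T),\qquad\mathcal O_s\mapsto E_s.$$

The Ext conditions just proved are the hypotheses of the twisted Bondal–Orlov criterion [Că, Theorem 3.2.1]. So this functor is fully faithful. Its image is admissible, and $\mathcal A_T\simeq\mathcal A_\sigma$ has no nontrivial semiorthogonal decomposition. Hence it is an equivalence. ∎
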